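\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Rat}{RatCurves^n}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cusp}{cusp}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Lines through a general point are smooth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A conjecture recorded by Kebekus says that the singular members of a
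  covering family of rational curves of minimal degree on an
  $n$-dimensional variety depend on at most $n-2$ parameters. We prove
  this for curves of degree one on any polarized complex manifold. In
  particular, every such curve through a general point is smooth. The
  bound is sharp, and it fails in degree two.

  For an unsplit family of any degree, we show that all members
  through a general point are immersed, that only finitely many of
  them are singular, and that none is singular at that point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a projective manifold of dimension $n$ and let $L$ be an
ample line bundle on $X$. An irreducible and reduced rational curve
$C\subset X$ with $L\cdot C=1$ is called a ``line''. By Mori's
theorem, for instance, every Fano manifold of index greater than
$(n+1)/2$ is covered by lines. Since $L$ need not be very ample, a
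line can be singular. We show here that this does not happen if the
line contains a general point of $X$.

The question belongs to the theory of minimal rational curves, where
control of the singular curves underlies both the construction of the
tangent morphism and the characterization of projective space
\cite{Keb02,CMS02}. Let $H$ be a covering family of rational curves of
minimal degree and let $H^{\Sing}$ be the locus of its singular
members. The introduction of \cite{Keb00} states the conjecture that
\begin{equation}\label{eq:conj}
  \dim H^{\Sing}<n-1.
\end{equation}
Kebekus proved in \cite[thm.~3.3]{Keb02} that the singular members
through a general point $x$ form a family of dimension at most one,
and that at most finitely many are singular at $x$. If some line
bundle has degree one or two on the curves, he showed that the first
of these sets is finite and the second is empty. For lines, this gives
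$\dim H^{\Sing}\leq n-1$ and leaves open whether singular lines can
cover $X$. The possibility that cuspidal curves cover $X$ reappears as
the exceptional case of a theorem of Kebekus and Kov\'acs \cite{KK04}.
The stronger results that we know of require additional structure,
such as a contact form \cite{Keb01} or a variety of minimal rational
tangents with smooth components \cite[cor.~2.8]{Ara06}. The latter
condition can fail even for lines \cite{HK15}.

We prove \eqref{eq:conj} for lines, and we improve both of Kebekus's
general bounds by one for all unsplit families. The statements are in
section~\ref{sec:results}. Some restriction on $H$ is unavoidable:
classical curves of degree two already violate \eqref{eq:conj}, see
section~\ref{sec:examples}.

The proof starts from the osculating points of \cite{Keb00}. In
\cite{Keb02} they are used to find two disjoint sections in ruled
surfaces, which are then studied by intersection theory. We construct
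such sections over the whole space of singular curves and regard them
as the fixed points of a $\C^*$-action on the universal family. If the
singular curves covered $X$, this action would descend to $X$, after a
reduction to Picard number one. Bend-and-break shows, however, that a
general orbit closure which is a minimal rational curve is smooth.

That vector fields descend along generically finite maps onto Fano
manifolds of Picard number one is a principle due to Hwang and Mok.
See \cite[sect.~4]{HM04} for the case where the variety of minimal
rational tangents is non-linear, and \cite{HM03,Hwa09} for the case
where it is finite. We follow their method and prove the version that
we need. The remaining, linear case is treated by a separate argument.

All varieties are defined over $\C$, and manifolds are connected. Our
reference for spaces of rational curves is \cite{Kol96}.

\section{Rational curves and ruled surfaces}

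\subsection{Families of rational curves}

Let $H$ be an irreducible component of $\Rat(X)$, with universal
$\P_1$-bundle $\pi:U\to H$ and evaluation morphism $\iota:U\to X$. We
call $H$ \emph{dominating} if $\iota$ is dominant, and \emph{unsplit}
if $H$ is proper. It is \emph{locally unsplit} if it is dominating and
the general fiber of $\iota$ is proper. A curve is \emph{immersed} if
its normalization $f:\P_1\to X$ is an immersion, and \emph{cuspidal}
otherwise.

Consider the reducible or non-reduced cycles in the closure of the
image of $H$ in $\Chow(X)$. The union of their supports is a closed
set $S\subset X$, the \emph{splitting locus}. The morphism $\iota$ is
proper over $X\setminus S$, and $H$ is unsplit if and only if
$S=\emptyset$.

By a \emph{family in $H$} we mean a normal irreducible variety $Z$
with a finite morphism $Z\to H$. We write $\pi:U_Z\to Z$ for the
pull-back of $U$, and $\varphi:U_Z\to X$ for the evaluation, which is
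again proper over $X\setminus S$. The family \emph{dominates} $X$ if
$\varphi$ is dominant.

\subsection{Minimal rational tangents}

We use the following known results.

\begin{fact}\label{fact}
  Let $H$ be locally unsplit, let $p+2$ be the anticanonical degree of
  its members, and let $x\in X$ be a general point.
  \begin{enumerate}
  \item Every member through $x$ is free. A free member lies in no
    other component of $\Rat(X)$, and $\iota$ is smooth along it. A
    general member avoids a given set of codimension at least two,
    meets a given reduced divisor transversally, and is
    \emph{standard}, that is,
    $$
    f^*T_X\cong\O(2)\oplus\O(1)^{p}\oplus\O^{n-1-p}.
    $$
    We write $T^+$ for the subbundle $\O(2)\oplus\O(1)^p$. See
    \cite[II.3, IV.2.9]{Kol96}.

  \item For any $x'\neq x$, only finitely many members contain both
    $x$ and $x'$. This is bend-and-break, \cite[II.5]{Kol96}.

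  \item The fiber $\iota^{-1}(x)$ is smooth of dimension $p$. The map
    $\tau_x$ which sends a pointed curve to its tangent direction is
    the normalization of its image $\mathcal C_x\subset\P(T_xX)$. At a
    general point of any component, the affine tangent space of
    $\mathcal C_x$ is the fiber at $x$ of the bundle $T^+$ of the
    corresponding curve. See \cite[thm.~3.4]{Keb02},
    \cite[thm.~1]{HM04} and \cite[prop.~2.6]{Ara06}.

  \item If the general tangent spaces of a component of $\mathcal C_x$
    have a point in common, then this component is a linear space. See
    \cite[lem.~4.2, 4.3]{Ara06}, and compare \cite[prop.~13]{HM04}.

  \item If $\mathcal C_x$ is a union of linear spaces, there are a
    $\P_{p+1}$-bundle $X'\to T$ and a dominant, generically finite
    morphism $q:X'\to X$ such that every member of $H$ through a
    general point is the birational image of a line in a fiber. See
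    \cite[thm.~3.1]{Ara06}.
  \end{enumerate}
\end{fact}

\subsection{Disjoint sections}\label{sec:disjoint}

Suppose that $U_Z\to Z$ has two disjoint sections $\sigma_1$ and
$\sigma_2$. Then $U_Z\setminus\sigma_2$ is a line bundle with zero
section $\sigma_1$, and scalar multiplication extends to a
$\C^*$-action on $U_Z$. Its generator $\xi$ is a section of
$T_{U_Z/Z}$ with divisor $\sigma_1+\sigma_2$. The next lemma restates
the ruled surface argument of \cite[sect.~2.2]{Keb02}.

\begin{lem}\label{lem:finite}
  In this situation, $\varphi^{-1}(x)\setminus(\sigma_1\cup\sigma_2)$
  is finite for every $x\notin S$. In particular, $\varphi$ is
  generically finite onto its image, unless that image lies in $S$.
\end{lem}

\begin{proof}
  Otherwise $\varphi^{-1}(x)$ contains a complete irreducible curve
  which does not lie in $\sigma_1\cup\sigma_2$. This curve is not a
  fiber of $\pi$. Pull $U_Z$ back to its normalization. We obtain a
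  ruled surface with a section $\beta\neq\sigma_1,\sigma_2$ that is
  mapped to $x$. The image of the surface in $X$ is two-dimensional,
  because $Z\to\Chow(X)$ has finite fibers. Hence $\beta^2<0$. But
  $\beta^2$ is the degree of the relative tangent bundle on $\beta$,
  which is $\beta\cdot(\sigma_1+\sigma_2)\geq0$.
\end{proof}

\section{Singular curves through a general point}\label{sec:results}

Theorem~\ref{thm:lines} settles the conjecture for lines. It will be
deduced from theorem~\ref{thm:main}, which applies in all degrees.

\begin{thm}\label{thm:lines}
  Let $X$ be a projective manifold of dimension $n$ and let $L$ be an
  ample line bundle. Then every line through a general point of $X$ is
  smooth. The space of all singular lines on $X$ has dimension at most
  $n-2$.
\end{thm}

\begin{thm}\label{thm:main}
  Let $X$ be a projective manifold and let $H\subset\Rat(X)$ be a
  dominating component. Assume one of the following.
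  \begin{enumerate}
  \item[(a)] $H$ is unsplit.
  \item[(b)] $X$ has Picard number one, and the splitting locus of $H$
    has codimension at least two.
  \end{enumerate}
  Then the following holds for a general point $x\in X$.
  \begin{enumerate}
  \item Every member of $H$ through $x$ is immersed.
  \item Only finitely many members through $x$ are singular, and none
    is singular at $x$.
  \item If some line bundle on $X$ has degree one or two on the
    members of $H$, then every member through $x$ is smooth.
  \end{enumerate}
\end{thm}

\begin{cor}
  If in addition the members of $H$ have anticanonical degree three,
  then $\tau_x$ is an immersion. This applies to a dominating family
  of lines on a Fano manifold with $-K_X=3L$.
\end{cor}

\begin{proof}
  A free curve of anticanonical degree three which is not standard has
  $f^*T_X\cong\O(3)\oplus\O^{n-1}$. The map $T_{\P_1}\to f^*T_X$ then
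  has a zero, so the curve is cuspidal. Thus all members through $x$
  are standard. By \cite[prop.~2.7]{Ara06}, $\tau_x$ is an immersion
  at every standard member.
\end{proof}

Two questions are not decided here. We do not know whether
statement~(3) holds for unsplit families without the assumption on
degrees, nor whether statement~(2) holds for all locally unsplit
families.

\section{Osculating points}

In this section, $H$ is any component of $\Rat(X)$.

\subsection{Double sections}

Let $N\subset\Hilb^2(U/H)$ be the closed set of those subschemes of
length two which $\iota$ maps to a reduced point. Let
$N^{\cusp}\subset N$ be the closed subset where the subscheme is not
reduced. A birational map from $\P_1$ onto a curve contracts only
finitely many subschemes of length two, and it contracts none exactly
if it is an isomorphism. Therefore $N\to H$ is finite with image
$H^{\Sing}$. The image of $N^{\cusp}$ is the locus of cuspidal curves.

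Let $Z$ be a normal irreducible variety with a finite morphism to $N$,
and let $\Sigma\subset U_Z$ be the associated double section. A local
function on $X$ pulls back to a local section of the line bundle
$\pi_*\O_\Sigma/\O_Z$ which vanishes at every closed point, hence
identically. Thus
$$
\varphi|_\Sigma=\nu\circ\pi|_\Sigma
$$
for a morphism $\nu:Z\to X$. In the language of \cite{Keb00},
$\varphi$ factors through the bundle of singular plane cubics obtained
by pinching $\Sigma$.

\subsection{The divisor of osculating points}

Over a curve, the following is contained in the proof of
\cite[thm.~2.4]{Keb02}.

\begin{prop}\label{prop:sections}
  Assume that $Z$ maps to $N^{\cusp}$, or that some line bundle on $X$
  has degree one or two on the members of $H$. Then, after a finite
  surjective base change, $U_Z\to Z$ has two disjoint sections.
\end{prop}

\begin{proof}
  After base change, $\Sigma$ contains a section $\sigma_1$. Let $M$
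  be a line bundle on $X$ of degree $k\geq1$ on the members of $H$.
  Restriction to $\Sigma$ gives a map to a line bundle,
  $$
  \theta:\pi_*\varphi^*M\longrightarrow
  \mathcal Q:=\nu^*M\otimes(\pi_*\O_\Sigma/\O_Z).
  $$
  Let $\mathcal K\subset\pi^*\pi_*\varphi^*M$ be the line subbundle
  whose fiber at $u\in U_Z$ consists of the sections on the
  $\pi$-fiber through $u$ that vanish to order $k$ at $u$. Let
  $\Osc\subset U_Z$ be the zero scheme of
  $\mathcal K\to\pi^*\mathcal Q$. Away from $\Sigma$, its points are
  the $M$-osculating points of \cite[def.~4.1]{Keb00}.

  We compute $\Osc$ on a fiber. Write sections as polynomials
  $a_0+a_1t+\dots+a_kt^k$. At the point $t=y_1/y_0$, the line
  $\mathcal K$ is spanned by $(y_0t-y_1)^k$.
  \begin{itemize}
  \item If $\Sigma$ meets the fiber in $\{0,\infty\}$, then up to a
    non-zero factor $\theta=a_0-ca_k$ with $c\neq0$. The equation of
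    $\Osc$ is $(-y_1)^k-cy_0^k$. It has $k$ distinct zeros, none of
    them in $\Sigma$.
  \item If $\Sigma$ meets the fiber in the double point $t^2=0$, then
    up to a non-zero factor $\theta=a_1-ca_0$ with $c\in\C$. The
    equation is $y_1^{k-1}(ky_0+cy_1)$. It vanishes to order $k-1$ at
    $t=0$ and has one further, simple zero.
  \end{itemize}
  In particular, $\Osc$ is a Cartier divisor which is finite and flat
  of degree $k$ over $Z$.

  If $k=1$, then $\Osc$ is a section disjoint from $\sigma_1$. If
  $k=2$, then $\Osc$ meets every fiber in two distinct points, and
  splits into two disjoint sections after base change. If $Z$ maps to
  $N^{\cusp}$, take $M$ ample. Then $\Osc$ contains $(k-1)\sigma_1$ on
  every fiber, and hence globally, since $Z$ is reduced. The residual
  divisor $\Osc-(k-1)\sigma_1$ is a section disjoint from $\sigma_1$.
\end{proof}

\section{Families with two disjoint sections}

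The goal of this section is the following statement.

\begin{thm}\label{thm:key}
  Let $X$ and $H$ satisfy assumption (a) or (b) of
  theorem~\ref{thm:main}. Let $Z$ be a family in $H$ which dominates
  $X$ and for which $U_Z\to Z$ has two disjoint sections. Then the
  general member of $Z$ is a smooth curve.
\end{thm}

\subsection{Linear varieties of minimal rational tangents}

Here the sections are not needed.

\begin{prop}\label{prop:linear}
  Let $H$ be locally unsplit with $p\geq1$, and assume that
  $\mathcal C_x$ is a union of linear spaces for general $x$. Then
  every member through a general point is smooth.
\end{prop}

\begin{proof}
  Take $q:X'\to X$ and $X'\to T$ as in fact~\ref{fact}.(5), with $T$
  smooth. Both $-K_{X'}$ and $-q^*K_X$ have degree $p+2$ on the lines
  in the fibers. The ramification divisor of $q$ therefore does not
  dominate $T$. After shrinking $T$, the map $q$ is \'etale.

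  Let $P\cong\P_{p+1}$ be the fiber over a point $t\in T$. Set
  $$
  R:=\{(a,b)\in P\times X'\mid q(a)=q(b),\ a\neq b\},
  $$
  and let $h:R\to T$ be induced by the second projection. As $q$ is
  \'etale, $R$ is closed in $P\times X'$ and \'etale over $P$. We
  claim that the projective set $h^{-1}(t)\subset P\times P$ is finite.

  If not, there is a non-constant map $\gamma:\Gamma\to h^{-1}(t)$
  from a smooth projective curve. Let $R_0$ be the connected component
  of $R$ which contains its image. The bundle $\gamma^*T_R$ is the
  pull-back of $T_P$ by a finite map, so it is ample. Let $g$ be a
  regular function near $t$ with $g(t)=0$. Suppose that $h^*g$ is not
  identically zero on $R_0$, and let $m\geq1$ be its smallest order of
  vanishing at a point of $\gamma(\Gamma)$. Its $m$-jet is then a
  non-zero section of $\Sym^m\gamma^*\Omega_R$, contradicting
  ampleness. It follows that $R_0\subset h^{-1}(t)$. Hence $R_0$ is
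  projective and \'etale over $P$, and so maps isomorphically onto
  $P$. It is thus the graph of an endomorphism of $P$ without fixed
  points. This is impossible, and the claim is shown.

  Since $q$ is an immersion, a line in $P$ with singular image must
  join one of the finitely many pairs in $h^{-1}(t)$. As $t$ varies,
  such lines sweep out a set of dimension at most $\dim T+1=n-p<n$.
\end{proof}

\subsection{Descent of the vector field}

\begin{prop}\label{prop:descent}
  In the setting of theorem~\ref{thm:key}, assume (b). Assume also
  that $p=0$ or that $\mathcal C_x$ is not a union of linear spaces.
  Then there is a vector field $\eta$ on $X$ with
  $d\varphi(\xi)=\varphi^*\eta$, where $\xi$ is the field of
  section~\ref{sec:disjoint}.
\end{prop}

\begin{proof}
  By lemma~\ref{lem:finite}, $\varphi$ is generically finite. Regard
  $d\varphi(\xi)$ as a morphism from $U_Z$ to the total space of
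  $T_X$, and let $\mu:Y\to X$ be the normalization of $X$ in the
  function field of its image. Then $\varphi$ factors through $Y$, and
  $d\varphi(\xi)$ is the pull-back of a rational section $\eta$ of
  $\mu^*T_X$. By construction, $\eta$ takes distinct values at the
  points of a general fiber of $\mu$. Over $X\setminus S$, the map
  $U_Z\to Y$ is proper and surjective. As $Y$ is normal, $\eta$ is
  regular there. Since $S$ has codimension at least two, it suffices
  to show that $\deg\mu=1$.

  Let $f:\P_1\to X$ be a standard member of $H$ which avoids $S$. The
  bundle $f^*T_X/T^+$ is trivial, and the irreducible components of
  $Y\times_X\P_1$ are complete. Consequently,
  \begin{equation}\label{eq:constant}
    \text{on each component, the image of $\eta$ in $f^*T_X/T^+$ is
      constant.}
  \end{equation}

  Suppose that $\deg\mu>1$. The manifold $X$ is Fano, hence simply
  connected. By purity, $\mu$ has a non-empty branch divisor $\Delta$,
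  and $\Delta$ is ample. Outside a subset of $X$ of codimension two,
  $\mu$ is locally of the form $(z_1^e,z_2,\dots,z_n)$. A general
  member $f$ avoids this subset and meets $\Delta$ transversally. Then
  $Y\times_X\P_1$ is a smooth curve which is ramified over $\P_1$. It
  therefore has a component $B$ of degree at least two over $\P_1$.

  \smallskip\noindent\emph{The case $p\geq1$.}
  Let $u\in\P_1$ be general. By \eqref{eq:constant}, the values of
  $\eta$ at two points of $B$ over $u$ differ by a non-zero vector in
  $T^+_u$. This holds at a general point $(f,u)$ of the irreducible
  variety $U$. It therefore holds at a general point of each component
  of $\iota^{-1}(x)$, for general $x$. There are only finitely many
  differences $\eta(y)-\eta(y')$ with $y,y'\in\mu^{-1}(x)$. By
  fact~\ref{fact}.(3), each component of $\mathcal C_x$ thus has a
  fixed non-zero vector in its general affine tangent spaces. By
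  fact~\ref{fact}.(4) each component is linear, contrary to our
  assumption.

  \smallskip\noindent\emph{The case $p=0$.}
  Here $\dim Z=\dim H=n-1$. There is a dense open set $Z^0\subset Z$
  over which $\varphi$ is \'etale and whose members are standard and
  avoid $S$. Over a small neighborhood of a general point $x$, the map
  $\varphi$ is a trivial covering whose sheets lie over $Z^0$. Each
  sheet turns $\xi$ into a vector field near $x$. We call these fields
  the branches. They are the local determinations of $\eta$.

  Choose a sheet, and let $f$ be the corresponding curve through $x$.
  It is a general member of $H$. Use the sheet to identify a
  neighborhood of $x$ with an open subset of $D\times\P_1$, where
  $D\subset Z^0$ is a polydisc with coordinates $z_i$, in such a way
  that the chosen branch is $\xi=u\partial_u$. Write any other branch
  as
  $$
  \xi'=\sum_i a_i\,\partial_{z_i}+b\,u\partial_u.
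  $$
  The fields $\partial_{z_i}$ trivialize the normal bundles of the
  curves $\{z\}\times\P_1$. By \eqref{eq:constant}, the $a_i$ do not
  depend on $u$. Hence
  $$
  [\xi,\xi']=(u\partial_ub)\,\xi .
  $$
  Exchanging the roles of the two sheets shows that the bracket is
  also a multiple of $\xi'$.

  If some $a_i$ is not identically zero, the bracket must vanish. Then
  $b$ does not depend on $u$ either, and the restriction of $\xi'$ to
  our curve extends to a section of $f^*T_X$ over all of $\P_1$. If
  all $a_i$ vanish, then $\xi$ and $\xi'$ have the same integral
  curves. The two sheets then define the same rational curve through
  $x$, and $\xi'$ comes from a vector field on its normalization.
  Again it extends to a global section of $f^*T_X$.

  By the identity theorem, $\eta|_B$ is therefore pulled back from
  $\P_1$. This is absurd, because $B$ has degree at least two and
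  $\eta$ separates the points of $\mu^{-1}(x)$.
\end{proof}

\subsection{Orbits of $\C^*$-actions}

\begin{prop}\label{prop:orbit}
  Let $\C^*$ act algebraically on a projective manifold $X$, and let
  $H$ be locally unsplit. Suppose that for general $y\in X$ the map
  $f:\P_1\to X$, $f(u)=u\cdot y$, is the normalization of a member of
  $H$. Then $f$ is an embedding for general $y$.
\end{prop}

\begin{proof}
  Since $f$ is birational onto its image, the stabilizer of $y$ is
  trivial, and $f$ embeds $\C^*$. The points $f(0)$ and $f(\infty)$
  are fixed, so they are not in the orbit. In an equivariant
  projective embedding they are the components of $y$ of lowest and
  highest weight, so they are distinct. Thus $f$ is injective. By
  symmetry, it remains to show that $f$ is an immersion at $0$.

  By \cite{BB73}, the points $y'$ with $\lim_{u\to0}u\cdot y'=f(0)$
  form a locally closed subvariety which is equivariantly isomorphic
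  to a vector space $\C^c$ with positive weights $w_1,\dots,w_c$. In
  these coordinates,
  $$
  f(u)=(u^{w_1}y_1,\dots,u^{w_c}y_c)\qquad\text{for }u\in\C.
  $$
  We may assume $y_1\neq0$. Suppose that $f$ is not an immersion at
  $0$. Then $w_1\geq2$. With $e_1$ the first basis vector and
  $\varepsilon\in\C$, set
  $$
  f_\varepsilon(u):=f(u)+\varepsilon(u-1)e_1 .
  $$
  For $u\neq0$ we have
  $$
  f_\varepsilon(u)=u\cdot\bigl(y+\varepsilon(u-1)u^{-w_1}e_1\bigr).
  $$
  The expression in parentheses is regular at $u=\infty$, with value
  $y$. The action defines a rational map
  $\P_1\times X\dashrightarrow X$. It is regular in codimension one,
  hence at $(\infty,y)$ for general $y$. The $f_\varepsilon$ therefore
  form a family of morphisms $\P_1\to X$ with
  $$
  f_0=f,\qquad f_\varepsilon(1)=y,\qquad
  f_\varepsilon(\infty)=f(\infty).
  $$

  As $f$ is free, $f_\varepsilon$ is the normalization of a member of
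  $H$ for small $\varepsilon$. By fact~\ref{fact}.(2), the image of
  $f_\varepsilon$ does not move. Since $f$ is injective, it follows
  that $f_\varepsilon(u)=f(\kappa u+1-\kappa)$ for some
  $\kappa=\kappa(\varepsilon)\in\C^*$. The leading terms of the first
  coordinate give $\kappa^{w_1}=1$. This leaves finitely many
  possibilities for $f_\varepsilon$, whereas these maps are pairwise
  distinct.
\end{proof}

\subsection{Proof of theorem~\ref{thm:key}}

Assume (b) first. By proposition~\ref{prop:linear}, we may suppose
that proposition~\ref{prop:descent} applies. The map $\varphi$
intertwines the flows of $\xi$ and $\eta$. Since $\varphi$ is
dominant and $\exp(2\pi i\,\xi)$ is the identity, so is
$\exp(2\pi i\,\eta)$. We obtain a holomorphic homomorphism
$\C^*\to\Aut(X)$. It is algebraic, because the automorphism group of a
Fano manifold is linear algebraic. The normalization of a general
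member of $Z$ is the orbit map of a general point, and
proposition~\ref{prop:orbit} shows that this member is smooth.

Now assume (a). We use induction on $n$, the case $n=1$ being trivial.
Since $H^{\Sing}$ is closed, it is enough to find one smooth member of
$Z$. By \cite[IV.4.16]{Kol96}, a dense open subset of $X$ admits a
proper morphism whose fibers are the classes of points connected by
chains of members of $H$. If there is only one class, then $X$ has
Picard number one by \cite[IV.3.13.3]{Kol96}, and we are in case (b).

Otherwise, let $F$ be the fiber through a general point $x$. It is a
projective manifold with $0<\dim F<n$, and it contains every member of
$H$ that meets it. As $Z$ is complete, $\varphi$ is surjective. There
is thus a closed irreducible subvariety $Z'\subset Z$ whose members
lie in $F$ and cover $F$. Let $H'$ be a component of $\Rat(F)$ which
contains these curves. One of them passes through $x$, so it is free
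in $X$ and lies in no component of $\Rat(X)$ other than $H$. All
members of $H'$ are therefore members of $H$. Their limit cycles are
irreducible and reduced, so $H'$ is unsplit.

After normalization and finite base change, $Z'$ is a family in $H'$.
Its $\P_1$-bundle is the pull-back of $U_Z$, since both are the
normalization of the incidence variety in $Z'\times F$. It thus has
two disjoint sections. By induction, its general member is smooth.
\qed

\section{Proof of theorem~\ref{thm:main}}

\subsection{Statements (1) and (3)}

Suppose that the cuspidal members dominate $X$. Then so does the
normalization $Z$ of some component of $N^{\cusp}$. By
proposition~\ref{prop:sections}, we may assume that $U_Z\to Z$ has two
disjoint sections. Theorem~\ref{thm:key} says that the general member
of $Z$ is smooth, whereas all members are singular. This proves (1).
The same argument, with $N$ in place of $N^{\cusp}$, proves (3).

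\subsection{Statement (2)}

Suppose that infinitely many singular members pass through $x$. The
proper set $N\times_H\iota^{-1}(x)$ then contains a complete curve
which is finite over $H$. Let $Z$ be its normalization. The ruled
surface $U_Z$ has a section $\beta$ which is mapped to $x$. By (1),
the double section $\Sigma$ is \'etale over $Z$. After base change, it
consists of two disjoint sections $\sigma_1$ and $\sigma_2$ with the
same image in $X$. By lemma~\ref{lem:finite}, $\beta$ is one of them.
Both are then contracted, so both have negative self-intersection.
This contradicts $\sigma_1^2+\sigma_2^2=(\sigma_1-\sigma_2)^2=0$.

Finally, suppose that a general point of $X$ is a singular point of
some member. Then $\nu:Z\to X$ is dominant for the normalization $Z$
of some component of $N$. Hence $\dim U_Z\geq n+1$, and the general
fiber of the dominant map $U_Z\to X$ has positive dimension. This
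gives infinitely many singular members through $x$, which we have just
excluded. \qed

\section{Proof of theorem~\ref{thm:lines}}

The lines on $X$ are parameterized by finitely many components of
$\Rat(X)$. Each of them is unsplit, because $L$ is ample. Let $H$ be
one of these components, and let $Z$ be the normalization of a
component of $N$. The family $Z$ does not dominate $X$. This is clear
if $H$ is not dominating, and follows from
theorem~\ref{thm:main}.(3) if it is. The first assertion follows.

By proposition~\ref{prop:sections} and lemma~\ref{lem:finite}, the map
$\varphi:U_Z\to X$ is generically finite onto its image. Therefore
$$
\dim Z+1=\dim\varphi(U_Z)\leq n-1 .
$$
Since $N\to H^{\Sing}$ is finite and surjective, we obtain
$\dim H^{\Sing}\leq n-2$. \qed

\medskip

The same proof gives \eqref{eq:conj} for every unsplit family on
whose members some line bundle has degree one or two.

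\section{Examples}\label{sec:examples}

The first three examples concern classical varieties. They show that
theorem~\ref{thm:lines} is optimal with respect to the bound, the
degree, and the smoothness of $X$.

\begin{example}
  For $n\geq2$, let $X\subset\P(1^n,2,3)$ be the del Pezzo manifold
  $w^2=y^3+a(x)y+b(x)$, where $a$ and $b$ are general forms of degrees
  four and six, and let $L=\O(1)$. Each point $[x]\in\P_{n-1}$ defines
  an integral curve of degree one and arithmetic genus one. It is a
  singular line exactly when $4a^3+27b^2=0$. The singular lines thus
  depend on $n-2$ parameters.
\end{example}

\begin{example}
  Let $X\to\P_2$ be a double cover branched along a smooth quartic,
  and let $L=-K_X$. The preimages of general tangent lines to the
  quartic form a dominating family of nodal rational curves of degree
  two. This degree is minimal, since free curves have anticanonical
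  degree at least two. Here $\dim H^{\Sing}=n-1$, so \eqref{eq:conj}
  fails. The same happens in Picard number one: on a general sextic
  double solid, the preimages of bitangent lines form a dominating
  family of rational curves of degree two with two nodes, compare
  \cite{CV86}.
\end{example}

\begin{example}
  Let $D$ be an ample divisor on a smooth curve with $H^0(D)=0$, and
  let $V$ be the normal projective cone associated with $D$. The
  section at infinity is an ample Cartier divisor of degree one on the
  rulings. The graded ring of the vertex has no elements of degree
  one, so all rulings are cuspidal there.
\end{example}

The last example shows that theorem~\ref{thm:main}.(3) fails for
locally unsplit families, even if $p$ is large and there is a line
bundle of degree one.

\begin{example}
  Let $n\geq3$, let $r>n$ be a prime and let $\zeta$ be a primitive
  $r$th root of unity. Let $\gamma$ act on $\C^n\subset\P_n$ with
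  eigenvalues $\zeta,\dots,\zeta^n$, and let $A=\{\sum x_i^r=0\}$ in
  the hyperplane at infinity. Blow up $A$, and remove the origin and
  the strict transform of that hyperplane. The group
  $\langle\gamma\rangle$ acts freely on the resulting variety $W$. Let
  $X$ be a smooth projective compactification of
  $W/\langle\gamma\rangle$.

  The affine lines which have direction in $A$ and miss the origin
  give complete curves in $W$, and these map birationally to $X$.
  Their images have anticanonical degree $n$ and form a dominating
  family of dimension $2n-3$. This family is therefore dense in a
  component $H$ with $p=n-2$. The members through a general point are
  parameterized by $A$, so $H$ is locally unsplit. The exceptional
  divisor induces a line bundle of degree one.

  If $(\gamma-1)y'$ has direction in $A$, then the line through $y'$
  and $\gamma y'$ gives a singular member of $H$. Set $c_i=\zeta^i-1$.
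  Writing $y=y'+s(\gamma-1)y'$, we see that a point $y$ lies on such a
  line as soon as
  $$
  \sum_{i=1}^n\Bigl(\frac{c_iy_i}{1+sc_i}\Bigr)^r=0
  $$
  for some $s\in\C$. For general $y$, the left side has $n$ poles of
  order $r$ and vanishes to order exactly $r$ at $s=\infty$. It
  therefore has a finite zero. Hence the singular members dominate
  $X$.
\end{example}

\end{document}
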